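\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\sm}{\setminus}

\title{\bfseries Cut points and cut pairs in boundaries of bicombable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a one-ended group act geometrically on a proper finite-dimensional space with an equivariant, reversible, consistent and convex geodesic bicombing. We prove that the boundary has no cut point, and that it has a cut pair if and only if the group splits over a two-ended subgroup or is virtually a surface group. This extends theorems of Bowditch and Swarup on hyperbolic groups, and of Papasoglu and Swenson on CAT(0) groups, to a class that contains all one-ended Helly groups. We also obtain splittings from separating acyclic continua. Angles and the Tits metric, which are unavailable here, are replaced by the \v{C}ech cohomology of the boundary.
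\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

One of the main uses of the boundary of a group is to detect splittings. For a one-ended hyperbolic group, Bowditch \cite{Bow99} and Swarup \cite{Swa96} proved that the boundary has no cut point, which answered a question of Bestvina and Mess \cite{BM91}. Bowditch \cite{Bow98} showed that cut pairs detect splittings over two-ended subgroups. For CAT(0) groups both theorems are due to Papasoglu and Swenson \cite{PS09}, following \cite{Swe99}. Their main tool is $\pi$-convergence, a description of the boundary dynamics in terms of the Tits metric.

A wider setting is that of spaces with a \emph{ccc} (consistent, conical and convex) geodesic bicombing, studied by Descombes and Lang \cite{DL15,DL16}. All hyperbolic groups and all Helly groups act geometrically on such spaces. The latter include Garside groups of finite type, FC-type Artin groups and finitely presented C(4)--T(4) groups \cite{CCGHO25,HO21}. Danielski \cite{Dan25} proved that the boundaries of these spaces give EZ-structures, that they are not determined by the group, and that an amalgam over a two-ended subgroup produces a cut pair. In \cite[Question 9.Q4]{Dan25} he asks whether the theory of Papasoglu and Swenson survives in this setting: are cut points absent, and can splittings be recovered from the boundary?

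\medskip
\textbf{Standing assumptions.} Throughout, $G$ is a one-ended group acting geometrically on a proper finite-dimensional metric space $X$ with a ccc, reversible, $G$-equivariant bicombing $\sigma$. We put $Z:=\partial_\sigma X$. Splittings are non-trivial, and a \emph{surface group} is the fundamental group of a closed aspherical surface.

\begin{introtheorem}\label{t:point}
The boundary $Z$ has no cut point.
\end{introtheorem}

\begin{introtheorem}\label{t:pair}
The boundary $Z$ is separated by a pair of points if and only if $G$ splits over a two-ended subgroup or is virtually a surface group.
\end{introtheorem}

The main step towards Theorem \ref{t:point} applies to larger separating sets. It gives the following criterion, which to our knowledge is new also for CAT(0) groups. A continuum is \emph{acyclic} if its reduced integral \v{C}ech cohomology vanishes; arcs, dendrites and cells are examples.

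\begin{introtheorem}\label{t:cont}
Let $C\subseteq Z$ be an acyclic continuum that separates $Z$ and is not $G$-invariant. If each translate of $C$ is equal to $C$ or disjoint from it, then $G$ splits over a subgroup of $\Stab(C)$.
\end{introtheorem}

We do not assume that $C$ is the limit set of a subgroup, or that its translates form a null family. For a related construction of actions from families of cut sets, see \cite{HM26}.

By \cite[Corollary 2 and Remark 3]{Dan25}, the standing assumptions hold in the following cases.

\begin{introcorollary}
Theorems \ref{t:point}--\ref{t:cont} hold for a one-ended group acting geometrically on a proper finite-dimensional injective space $X$, or on a locally finite Helly graph with injective hull $X$.
\end{introcorollary}

A point is a \emph{local cut point} if some locally constant $\F$-valued function on a punctured neighbourhood of it does not extend continuously over it.

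\begin{introcorollary}\label{c:qi}
Whether $Z$ has a cut pair depends only on the quasi-isometry class of $G$. If $G$ neither splits over a two-ended subgroup nor is virtually a surface group, then $Z$ has at most countably many local cut points.
\end{introcorollary}

Danielski also asks whether a single local cut point forces a splitting. We do not settle this, and we are not aware of an answer for general CAT(0) groups; see Section \ref{s:open}.

\medskip
The plan of building a real tree and applying Rips theory and accessibility comes from \cite{Bow99,Lev98,Swa96,Swe99,PS09}. What is new is the way the action on $Z$ is controlled. If $g_n\to\zeta\in Z$, then the $g_n$-translates of a cohomology class of $Z$ concentrate at $\zeta$. On the other hand, very few classes can be concentrated on each of the two sides of a small cut. Non-zero classes exist by a theorem of Danielski, which extends one of Geoghegan and Ontaneda \cite{GO07}. This yields Proposition \ref{p:key}, our substitute for $\pi$-convergence. We then build the tree from a limit of cuts, chosen so that arc stabilisers are finite.

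\medskip
\textbf{Organisation of the paper.} Section \ref{s:prelim} fixes notation and states the results we quote. Section \ref{s:sub} treats subgroups with finite limit sets, and Section \ref{s:coh} contains the cohomological arguments. The tree is constructed in Section \ref{s:tree}. Theorems \ref{t:point} and \ref{t:cont} are proved in Section \ref{s:point}, and Theorem \ref{t:pair} and Corollary \ref{c:qi} in Section \ref{s:pair}. Section \ref{s:open} lists open questions.

\section{Preliminaries}\label{s:prelim}

\textbf{Bicombings and boundaries.} We use the terminology of \cite{Dan25}. A \emph{$\sigma$-ray} or \emph{$\sigma$-line} is a geodesic ray or line whose compact subsegments are $\sigma$-geodesics. We parametrise all of these by arc length. The distance between two of them is a convex function of the parameter. Let $\ov X=X\cup Z$, fix $o\in X$, and let $\varrho_{o,x}$ be the $\sigma$-geodesic or $\sigma$-ray from $o$ to $x\in\ov X$, extended constantly if $x\in X$. Convergence in $\ov X$ is pointwise convergence of the maps $\varrho_{o,x}$, and does not depend on $o$.

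For $g_n\in G$ we write $g_n\to\zeta$ if $g_no\to\zeta$. The \emph{limit set} $\Lambda S\subseteq Z$ of $S\subseteq G$ consists of the limits in $Z$ of sequences in $S$. Cohomology of compact spaces is \v{C}ech cohomology. We need the following facts.

\begin{enumerate}[(B1)]
\item The space $\ov X$ is compact and metrisable, and $G$ acts on it by homeomorphisms. Sequences at bounded distance have the same limits in $Z$ \cite[Section 2]{Dan25}. Hence the centraliser of a subgroup $H$ fixes $\Lambda H$ pointwise.

\item For a non-empty closed $F\subseteq Z$, the union $\mathrm{Cone}(F)$ of $F$ and the $\sigma$-rays from $o$ to $F$ is compact and contractible, by \cite[Proposition 2.4]{Dan25}.

\item Finite subgroups fix points of $X$ \cite[Proposition 1.3]{Dan25}, so their orders are bounded. Hence every infinite subgroup contains a finitely generated infinite subgroup.

\item An element $g$ of infinite order translates a $\sigma$-line, its \emph{axis}, by some $|g|>0$ \cite[Proposition 5.5]{DL16}. Thus $g^{\pm n}\to g^\pm$, where $g^+\neq g^-$. By properness and cocompactness, the numbers $|g|$ are bounded away from zero.

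If $e$ fixes $g^+$, then the elements $g^{-n}eg^n$, $n\geq0$, lie in a finite set, so $e$ commutes with a positive power of $g$. Similarly, two elements of infinite order with a common endpoint have a common non-trivial power.

\item For $R=\Z$ or $\F$ there are equivariant isomorphisms $\tilde H^q(Z;R)\cong H^{q+1}(G;RG)$; the arguments in \cite[Remarks 8.8 and 8.12]{Dan25} apply to both rings. In particular $Z$ is connected. It has more than one point, and $H^{\dim Z}(Z;\Z)\neq0$ with $1\leq\dim Z<\infty$ \cite[Remark 8.2 and Theorem 8.9]{Dan25}.
\end{enumerate}

\textbf{Subsets of the group.} The group $G$ is finitely presented. Let $Y$ be the Cayley complex of a finite presentation whose relators have length three, on a symmetric generating set not containing $1$. For $S\subseteq G$, let $\delta S$ be the set of edges with exactly one endpoint in $S$. Limit sets of sets of edges are defined using their endpoints. As $G$ is one-ended, $\delta S$ is finite only if $S$ or $G\sm S$ is finite. A set is \emph{$H$-finite} if it lies in finitely many $H$-orbits.

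Two edges are \emph{adjacent} if they lie in a common triangle. The components of $\delta S$ under adjacency are called \emph{tracks}. Every triangle contains zero or two edges of $\delta S$, and $Y$ is simply connected, so every track has the form $\delta S'$. In particular, if $S$ and $G\sm S$ both span connected subgraphs, then $\delta S$ is a single track.

\begin{lemma}\label{l:S}
For $S\subseteq G$, each point of $Z\sm\Lambda(\delta S)$ lies in exactly one of the closed sets $\Lambda S$ and $\Lambda(G\sm S)$.
\end{lemma}

\begin{proof}
These sets cover $Z$. Suppose that $x_n\in S$ and $y_n\notin S$ both converge to $\zeta$. If $r_n\to\infty$ slowly enough, then $\varrho_{o,x_no}(r_n)$ and $\varrho_{o,y_no}(r_n)$ are eventually at distance at most $1$. The parts of these two geodesics beyond time $r_n$ converge uniformly to $\zeta$. An edge path from $x_n$ to $y_n$ that follows them at bounded distance contains an edge of $\delta S$. Hence $\zeta\in\Lambda(\delta S)$.
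\end{proof}

\textbf{Real trees and splittings.} An action on an $\R$-tree by homeomorphisms is \emph{non-nesting} if no element maps a compact arc properly into itself. For such actions, as for isometric ones, fixed sets are subtrees, an element without fixed points translates a line, and a finitely generated group whose elements all have fixed points has a global fixed point; see \cite{Lev98}. Arc stabilisers are pointwise stabilisers.

\begin{theorem}[Levitt; Rips, Bestvina--Feighn]\label{t:rips}
Let a finitely presented group $\Gamma$ have a non-nesting action on an $\R$-tree, with no global fixed point and with arc stabilisers of bounded finite order. Let $\Gamma_1,\dots,\Gamma_k$, $k\geq0$, be finitely generated subgroups, each fixing a point. If $\Gamma$ is virtually abelian, then all the $\Gamma_i$ are finite. Otherwise $\Gamma$ splits over a virtually cyclic subgroup relative to the $\Gamma_i$.
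\end{theorem}

Indeed, \cite[Theorem 1]{Lev98} gives an isometric action with the same properties, and this action is stable. Its minimal subtree is a line exactly when $\Gamma$ is virtually abelian, and then point stabilisers are finite. Otherwise \cite[Theorems 9.5 and 9.6]{BF95} apply.

\begin{theorem}[JSJ decomposition; {\cite{DS99}, \cite[Sections 4--6]{GL17}}]\label{t:jsj}
A finitely presented one-ended group is the fundamental group of a finite minimal graph of groups, possibly a single vertex, with two-ended edge groups and finitely presented vertex groups. Each vertex group is of one of the following types:
\begin{enumerate}[(i)]
\item rigid: it does not split over a virtually cyclic subgroup relative to the incident edge groups;
\item virtually abelian;
\item quadratically hanging: it maps with finite kernel onto the fundamental group of a compact hyperbolic $2$-orbifold with geodesic boundary, the incident edge groups map to finite-index subgroups of boundary subgroups, and every boundary subgroup arises in this way up to conjugacy.
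\end{enumerate}
\end{theorem}

A \emph{quasi-line} is a connected neighbourhood of finite radius of a uniformly properly embedded line. A component of its complement is \emph{deep} if it lies in no finite neighbourhood of it.

\begin{theorem}[Papasoglu \cite{Pap05}]\label{t:pap}
If a quasi-line in the Cayley graph of a finitely presented one-ended group has at least two deep complementary components, then the group splits over a two-ended subgroup or is virtually a surface group.
\end{theorem}

\section{Subgroups with finite limit sets}\label{s:sub}

\begin{lemma}\label{l:line}
For every $\sigma$-line $\ell$ there is a neighbourhood $U\subseteq\ov X$ of $\ell(+\infty)$ with the following property. If $e\in G$ satisfies $\sup_s d(\ell(s),e\ell(s))<\infty$ and $e\ell(0)\in U$, then $e$ has infinite order and $e^{-1}\ell(0)\notin U$.
\end{lemma}

\begin{proof}
Put $p=\ell(0)$. Let $U$ consist of the points $x\notin\ov B(p,1)$ with $d(\varrho_{p,x}(1),\ell(1))<1$. Let $D=d(p,ep)$, $\alpha=\varrho_{p,ep}$ and $\epsilon=d(\alpha(1),\ell(1))<1$.

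The function $s\mapsto d(\ell(s),e\ell(s-D))$ is convex and bounded on $\R$, so it equals a constant $\beta$. The function $f(s)=d(\alpha(s),e\ell(s-D))$ is convex on $[0,D]$, with $f(0)=\beta$ and $f(D)=0$. Therefore
\[
\beta-\epsilon\leq f(1)\leq(1-1/D)\beta,\qquad\text{so}\qquad\beta\leq\epsilon D<D.
\]
By induction $d(e^kp,\ell(kD))\leq k\beta$. Hence $d(p,e^kp)\geq k(D-\beta)$, and $e$ has infinite order.

Also $d(e^{-1}p,\ell(-D))=\beta<D$. If $e^{-1}p\in U$, the same argument applied to $e^{-1}$ gives $d(e^{-1}p,\ell(D))<D$. This contradicts $d(\ell(-D),\ell(D))=2D$.
\end{proof}

The next argument is familiar from the CAT(0) case \cite{Swe99}.

\begin{lemma}\label{l:cent}
Suppose that a finitely generated subgroup $H$ fixes $\xi\in Z$, and let $\gamma=\varrho_{o,\xi}$. Then there are elements $t_j$ centralising $H$ and numbers $r_j\to\infty$ such that $d(t_jo,\gamma(r_j))$ is bounded. In particular, the centraliser of $H$ is infinite.
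\end{lemma}

\begin{proof}
Choose $x_j\in G$ with $d(x_jo,\gamma(j))$ bounded. For each generator $e$ of $H$, the rays $\gamma$ and $e\gamma$ are asymptotic, so $x_j^{-1}ex_j$ takes finitely many values. Pass to a subsequence on which these values are constant, and put $t_j=x_jx_{j_0}^{-1}$, where $j_0$ is its first index.
\end{proof}

\begin{proposition}\label{p:limit}
An infinite subgroup of $G$ with finite limit set contains an element of infinite order. In particular, every infinite subgroup has at least two limit points.
\end{proposition}

\begin{proof}
Using (B3) and passing to finite index, we may assume that the subgroup $H$ is finitely generated and fixes some $\xi\in\Lambda H$. Take $\gamma,t_j,r_j$ from Lemma \ref{l:cent}. By (B1), each $t_j$ fixes $\xi$. So, by convexity, the rays $s\mapsto t_j^{-1}\gamma(r_j+s)$ stay uniformly close to $\gamma(s)$ for $s\geq0$. A subsequence converges to a $\sigma$-line $\ell$ with $\ell(+\infty)=\xi$. For $e\in H$ and $r\geq0$ we have
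\[
d(et_j^{-1}\gamma(r),t_j^{-1}\gamma(r))=d(e\gamma(r),\gamma(r))\leq d(eo,o).
\]
Hence $d(e\ell(s),\ell(s))$ is bounded. Since $\xi\in\Lambda H$, Lemma \ref{l:line} applies to some $e\in H$.
\end{proof}

\section{Cuts and the cohomology of boundary}\label{s:coh}

A \emph{side} of a closed set $C\subseteq Z$ is a non-empty proper clopen subset $A$ of $Z\sm C$. Its \emph{opposite} is $A^*=Z\sm(A\cup C)$. The frontier of $A$ is a non-empty subset of $C$. Two sides $A,B$ \emph{cross} if each of $A,A^*$ meets each of $B,B^*$. These four intersections are the \emph{corners}.

\subsection{Classes of cut pairs}

\begin{lemma}\label{l:class}
Assume that $Z$ has no cut point. Let $A$ be a side of a pair $C$.
\begin{enumerate}[(i)]
\item The closure of $A$ is $A\cup C$, and it is connected. Exactly one non-zero class $z(A)\in H^1(Z;\F)$ restricts to zero on both $A\cup C$ and $A^*\cup C$.
\item Suppose that $A$ crosses a side $B$ of a pair $C'\neq C$. Then $A$ and $A^*$ are the only sides of $C$, the corner $A\cap B$ is a side of a pair, and $z(A)=z(A\cap B)=z(B)$.
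\end{enumerate}
\end{lemma}

\begin{proof}
We use repeatedly that a non-empty open set which is not dense has at least two frontier points.

(i) This shows that $\ov A=A\cup C$. It also shows that every non-empty clopen subset of $\ov A$ contains $C$, so $\ov A$ is connected. The last claim follows from the Mayer--Vietoris sequence of the closed cover $\{\ov A,\ov{A^*}\}$.

(ii) The frontier of $A\cap B$ lies in $(C\cap\ov B)\cup(\ov A\cap C')$, and likewise for the other corners. If $C$ and $C'$ shared a point, or if one of them lay within a side of the other among $A,A^*,B,B^*$, some corner would have at most one frontier point. So each of these four sides contains exactly one point of the other pair, and each corner is a side of a pair.

The closures of the corners are connected. They form a cyclic chain in which consecutive terms meet in one point and opposite terms are disjoint. By Mayer--Vietoris, exactly one non-zero class vanishes on all four of them. It equals each of $z(A)$, $z(B)$ and $z(A\cap B)$.

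Finally, if a side $E$ of $C$ missed $C'$, then $E\cap B$ would be non-empty with one frontier point. So $C$ does not have three pairwise disjoint sides, and hence it has only two sides.
\end{proof}

For cut pairs we may restrict attention to the following condition:
\begin{equation}\tag{$*$}\label{star}
\text{every non-zero class in $H^1(Z;\F)$ has finite stabiliser in $G$.}
\end{equation}
This is justified by the next proposition. The case of a $G$-invariant class is treated in \cite{Bow04}.

\begin{proposition}\label{p:star}
If \eqref{star} fails, then $G$ splits over a two-ended subgroup or is virtually a surface group.
\end{proposition}

\begin{proof}
By (B3) and (B5), a finitely generated infinite subgroup $H$ fixes a non-zero class in $H^2(G;\F G)$. Represent it by a finitely supported $2$-cochain $c$ on $Y$. Then $c$ is not the coboundary of a finitely supported cochain, but $ec+c$ is such a coboundary for each $e\in H$.

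Let $(e_i)_{i\in\Z}$ be a geodesic line in a Cayley graph of $H$, with $e_0=1$. Write $e_ic+e_{i+1}c=\delta b_i$, where $b_i$ is supported uniformly close to $e_i$. The locally finite sum $\sum_ib_i$ is a cocycle, so it equals $\delta1_S$ for some $S\subseteq G$. The map $i\mapsto e_i$ is a coarse embedding, so $\delta S$ lies in a quasi-line $L$ around its image. Every complementary component of $L$ has its vertices in $S$ or in $G\sm S$. By Theorem \ref{t:pap} and symmetry, it suffices to find a deep component in $S$.

Suppose there is none. Write $L=L^+\cup L^-$, where $L^\pm$ lie at bounded distance from the two half-lines. Any finite neighbourhoods of $L^+$ and $L^-$ have bounded intersection. For a complementary component $P$, the set $\delta P$ is a single track. Hence only finitely many components are adjacent to both $L^+$ and $L^-$, and those among them that lie in $S$ stay at bounded distance from $L$.

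Divide the points of these last components, and of $S\cap L$, according to which of $L^\pm$ is closer. Assign each other component in $S$ to the half it is adjacent to. This gives a partition $S=S^+\sqcup S^-$ with $\delta S^\pm$ at bounded distance from $L^\pm$. So the cochain
\[
\sum_{i\geq0}b_i+\delta1_{S^+}=\sum_{i<0}b_i+\delta1_{S^-}
\]
has finite support. Its coboundary is $c$, a contradiction.
\end{proof}

\begin{definition}
A closed set $C$ that separates $Z$ is a \emph{simple cut} in either of the following cases.
\begin{enumerate}[(a)]
\item $C$ is an acyclic continuum, possibly a point, and distinct translates of $C$ are disjoint.
\item $Z$ has no cut point, \eqref{star} holds, $C$ is a pair, and sides of distinct translates of $C$ do not cross.
\end{enumerate}
\end{definition}

In case (a), too, sides of distinct translates do not cross. Indeed, if $A,B$ are sides of $C,C'$ with $C'\subseteq A$ and $C\subseteq B$, then $A^*\cap B^*$ is clopen in $Z$, hence empty.

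\begin{lemma}\label{l:simple}
If $Z$ has a cut pair but no cut point, and \eqref{star} holds, then there is a simple cut of type (b).
\end{lemma}

\begin{proof}
Let $A$ be a side of a pair and let $z=z(A)$. Consider the sides of pairs that have class $z$ and are intersections of sets of the form $gA$ or $gA^*$ with $g\in\Stab(z)$. By \eqref{star} this family is finite. Let $B$ be a minimal member, and let $C$ be its frontier.

Suppose that a side of $C$ crosses a side of $gC\neq C$. By Lemma \ref{l:class}(ii), $B$ crosses $gB$, we have $gz=z$, and $B\cap gB$ is a smaller member of the family. This is a contradiction.
\end{proof}

\subsection{A substitute for $\pi$-convergence}

\begin{lemma}\label{l:shadow}
Let $c\in H^q(Z;R)$ with $q\geq1$, let $F\subseteq Z$ be closed, and let $g_n\to\zeta\notin F$. Then $g_nc$ restricts to zero on $F$ for large $n$.
\end{lemma}

\begin{proof}
By continuity of \v{C}ech cohomology, $c$ extends over $\ov X\sm K$ for some compact $K\subseteq X$. So $g_nc$ extends over $\ov X\sm g_nK$. The sets $g_nK$ converge to $\zeta$, so they eventually miss $\mathrm{Cone}(F)$. The restriction to $F$ then factors through this contractible space.
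\end{proof}

\begin{proposition}\label{p:key}
Let $A$ be a side of a simple cut $C$, let $g_n\to\zeta\in A$, and let $O\subseteq Z$ be non-empty and open. Then $g_nO\not\subseteq A^*$ for large $n$.
\end{proposition}

\begin{proof}
In case (a), let $V$ consist of one non-zero integral class of positive degree, which exists by (B5). In case (b), let $V$ consist of two distinct translates of $z(A)$, which exist by \eqref{star}. By Lemma \ref{l:shadow}, after translating $V$ by an element close to a point of $O$, we may assume that its members vanish on $Z\sm O$.

For large $n$, the same lemma shows that the members of $g_nV$ vanish on $A^*\cup C$. If $g_nO\subseteq A^*$, they vanish on $A\cup C$ as well. In case (a), Mayer--Vietoris shows that no non-zero class vanishes on both sets. In case (b) only one does. Either way we have a contradiction.
\end{proof}

\begin{lemma}\label{l:noninv}
A finite simple cut is not $G$-invariant.
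\end{lemma}

\begin{proof}
Otherwise a finite-index subgroup fixes the cut $C$ pointwise. Its centraliser is infinite by Lemma \ref{l:cent}, and acts trivially on $Z$ by (B1). In case (b) this contradicts \eqref{star}. In case (a), Proposition \ref{p:key} with $O=A^*$ shows that the centraliser has no limit point in any side $A$. As $C$ is a point, this contradicts Proposition \ref{p:limit}.
\end{proof}

\section{From cuts to real trees}\label{s:tree}

In this section $C$ is a simple cut that is not $G$-invariant. By a \emph{cut} we mean a translate of $C$, and by a \emph{side} a side of a cut. A side $A$ determines its cut $C_A$. We record three properties.
\begin{enumerate}[(S1)]
\item If $A\cap B=\emptyset$, then $A\subseteq B^*$.
\item For a cut $C'\neq C_A$, exactly one of $A,A^*$ meets $C'$. That one meets every side $E$ of $C'$, and contains $E$ or $E^*$.
\item If $A\subseteq B\subseteq A'$, then $C_A\cap C_{A'}\subseteq C_B$.
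\end{enumerate}
A side that meets a cut $C'$ meets every side of $C'$: in case (a) it contains $C'$, and in case (b) Lemma \ref{l:class}(i) applies. This gives (S1), and then (S2) follows from the absence of crossings. For (S3), a frontier point of $A$ that lies in $C_{A'}$ belongs to $\ov B\sm B\subseteq C_B$. This suffices in both cases.

\subsection{Sides as subsets of the group}

Fix $y\in G$ with $yC\neq C$. For a side $A$ define $\wh A\subseteq G$ as follows. If $xC\neq C_A$, then $x\in\wh A$ if and only if $xC$ meets $A$. If $xC=C_A$, then $x\in\wh A$ if and only if $xy\in\wh A$. Clearly $\wh{gA}=g\wh A$ and $\wh{A^*}=G\sm\wh A$.

\begin{lemma}\label{l:hat}
Let $A$ and $B$ be sides.
\begin{enumerate}[(i)]
\item If $g_n\to\zeta\in A$, then $g_n\in\wh A$ for large $n$. Hence $A\subseteq\Lambda\wh A$ and $\Lambda(\delta\wh A)\subseteq C_A$.
\item If $\Sigma\subseteq G$ satisfies $\Sigma x\subseteq\wh A$ and $\Sigma x'\cap\wh A=\emptyset$ for some $x,x'\in G$, then $\Lambda\Sigma\subseteq C_A$.
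\item $A\subseteq B$ if and only if $\wh A\subseteq\wh B$.
\item If $C_A\neq C_B$, $\wh A\cap\wh B\neq\emptyset$ and $\wh A\cup\wh B\neq G$, then one of $A,B$ contains the other.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $E$ be a side of $C$. By Proposition \ref{p:key}, for large $n$ the side $A^*$ contains neither $g_nE$ nor $g_nE^*$. If $g_nC\neq C_A$, then $g_n\in\wh A$ by (S2). For the remaining indices apply this to $g_ny$.

(ii) This follows from (i) and (B1).

(iii) We show that $A\cap B\neq\emptyset$ if and only if $\wh A\cap\wh B\neq\emptyset$; then (S1) gives the claim. One implication follows from (i). For the other, we may assume that $1\in\wh A\cap\wh B$. If $C_A=C_B=C$, then both sides contain $yC\sm C$. Otherwise, say $C_A\neq C$. By (S2), $A$ meets every side of $C$, while $B$ contains a side of $C$.

(iv) Some corner of $A,B$ is empty. By the proof of (iii), it is neither $A\cap B$ nor $A^*\cap B^*$.
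\end{proof}

\subsection{Limit halfspaces}

\begin{definition}
A \emph{limit halfspace} is a non-empty set $h=\bigcap_i\wh{A_i}$, where $A_1\supseteq A_2\supseteq\dots$ is an infinite sequence of sides with pairwise distinct cuts.

An element $g$ \emph{spirals} on a side $A$ if $gA\subseteq A$, $gC_A\neq C_A$ and $\bigcap_{n\geq0}g^n\wh A\neq\emptyset$.
\end{definition}

If $g$ spirals on $A$, then $g$ has infinite order, and Lemma \ref{l:hat}(ii) with $\Sigma=\{g^{-n}:n\geq0\}$ gives
\begin{equation}\label{e:spiral}
g^-\in C_A\cap gC_A.
\end{equation}

Two subsets of $G$ are \emph{nested} if one of them or its complement is disjoint from the other or from its complement.

\begin{lemma}\label{l:half}
Let $h=\bigcap_i\wh{A_i}$ be a limit halfspace.
\begin{enumerate}[(i)]
\item Both $h$ and $G\sm h$ have infinite limit sets.
\item Any two limit halfspaces are nested.
\item If $h\subsetneq h'$, where $h'$ is a limit halfspace or a set $\wh B$, then $\wh{A_i}\subseteq h'$ for large $i$.
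\end{enumerate}
\end{lemma}

\begin{proof}
(i) The complement contains $\wh{A_1^*}$. Choose $x\in h$, $x'\notin\wh{A_1}$, and a side $B$ of $xC$ with $x'\notin\wh B$. For large $i$, the side $A_i$ contains $B$ or $B^*$ by (S2), and $x'$ rules out $B^*$. So $\wh B\subseteq h$. Now use Lemma \ref{l:hat}(i).

(ii) Four elements witnessing the contrary would also do so for all sufficiently late terms of the two defining sequences. We may choose such terms with distinct cuts, and these do not cross.

(iii) Write $h'=\bigcap_j\wh{B_j}$, with a constant sequence if $h'=\wh B$. Choose $u\in h'\sm h$ and $x'\notin\wh{B_1}$. For large $i$, the set $\wh{A_i}$ misses $u$ and $x'$, and $C_{A_i}\neq C_{B_j}$ for all large $j$. Lemma \ref{l:hat}(iv) then gives $A_i\subseteq B_j$.
\end{proof}

\begin{proposition}\label{p:tree}
Suppose that $h=\bigcap_i\wh{A_i}$ is a limit halfspace, and that no element spirals on infinitely many of the sides $A_i,A_i^*$. Then $G$ has a non-nesting action on an $\R$-tree $T$, with finite arc stabilisers and no global fixed point.

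Moreover, if $g$ fixes no point of $T$, then there is a side $A$ such that $gA\subseteq A$, $gC_A\neq C_A$, and $\wh A\sm g\wh A$ meets each $\langle g\rangle$-orbit in $G$ exactly once.
\end{proposition}

By \eqref{e:spiral}, the hypothesis on spiralling holds whenever the cuts $C_{A_i}$ are pairwise disjoint.

\begin{proof}
\textbf{Claim A.} \emph{The stabiliser of $h$ is finite.}

Let $eh=h$. For large $i$, the sets $\wh{A_i}$ and $e\wh{A_i}$ both contain $h$ and both miss a fixed element. If their cuts differ, they are comparable, so $e$ or $e^{-1}$ spirals on $A_i$. Hence $e$ preserves $C_{A_i}$ for all large $i$.

Thus a finitely generated $H\leq\Stab(h)$ preserves some cut $C_{A_i}=uC$. For $j>i$ the side $A_j$ misses this cut, so $Hu\cap\wh{A_j}=\emptyset$. On the other hand, $Hx\subseteq\wh{A_j}$ for $x\in h$. So $\Lambda H\subseteq C_{A_j}$ for all $j>i$. Distinct cuts share at most one point, so $H$ is finite by Proposition \ref{p:limit}. The claim follows from (B3).

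\smallskip
\textbf{Claim B.} \emph{If $gh\subsetneq h$, then $\bigcap_{n\in\Z}g^nh=\emptyset$ and $\bigcup_{n\in\Z}g^nh=G$.}

By Lemma \ref{l:half}(iii), for large $i$ we have
\begin{equation}\label{e:sand}
g\wh{A_i}\subseteq h\subseteq\wh{A_i}.
\end{equation}
Then $gA_i\subseteq A_{i+1}\subseteq A_i$, so $gC_{A_i}\neq C_{A_i}$ by (S3). If the intersection in the claim were non-empty, $g$ would spiral on all these $A_i$. If the union were not $G$, then $g^{-1}$ would spiral on all these $A_i^*$.

\smallskip
\textbf{Claim C.} \emph{Some $g$ satisfies $gh\subsetneq h$.}

The set $\delta h$ is infinite by Lemma \ref{l:half}(i). By Claim A, for some generator $s$ infinitely many distinct translates of $h$ contain $1$ and miss $s$. They are nested, hence comparable.

\smallskip
We now construct $T$. Call the partitions $\{gh,G\sm gh\}$ \emph{walls}. To each wall assign a unit interval whose endpoints are labelled by its two halves. Give the product $\Pi$ of these countably many intervals an $\ell^1$-metric with positive summable weights. This metric induces the product topology. So $G$, which permutes and reverses the coordinates, acts on $\Pi$ by homeomorphisms.

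Each $x\in G$ determines a vertex of $\Pi$. By nestedness, the walls separating two elements $x,x'$ are linearly ordered, and traversing their intervals in this order gives a geodesic from $x$ to $x'$. The union $T$ of these geodesics is the usual $\R$-tree dual to a nested family of weighted walls, and it is $G$-invariant. Each wall corresponds to an open arc of $T$, its \emph{edge}. The edges are dense in every arc, and every compact arc lies between two elements of $G$.

A subgroup fixing an arc preserves a wall, so it is finite by Claim A.

Suppose that $g$ maps a compact arc $I$ properly into itself. Replacing $g$ by $g^2$, we may assume that it preserves the orientation of $I$. It moves some point of $I$ that lies in an edge. It cannot preserve this edge, since it would then fix the corresponding coordinate. So a half $h'$ of the corresponding wall satisfies $gh'\subsetneq h'$, and the edges of all the sets $g^nh'$, $n\geq0$, meet $I$. If $I$ lies between $x,x'\in G$, then one of $x,x'$ belongs to all these sets. This contradicts Claim B, applied to a conjugate of $g^{\pm1}$. So the action is non-nesting.

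The element from Claim C has no fixed point. Indeed, by Claim B each point of $T$ lies on the $g^nh$ side for $n\ll0$, and on the other side for $n\gg0$.

Finally, if $g$ has no fixed point, then it translates a line, so a conjugate of $g^{\pm1}$ maps $h$ properly into itself. The last assertion follows from \eqref{e:sand} and Claim B, with $A$ a translate of $A_i$ or $A_i^*$.
\end{proof}

\subsection{The discrete case}

Call two elements of $G$ equivalent if no set $\wh A$ with $C_A=C$ separates them. The equivalence classes are the \emph{parts}, and there are at least two. The group $G_C=\Stab(C)$ permutes them. If $xC\neq C$, then the part of $x$ depends only on $xC$. By Lemma \ref{l:hat}(ii), a subgroup that preserves each of two distinct parts has its limit set in $C$.

\begin{lemma}\label{l:disc}
Suppose that there is no limit halfspace.
\begin{enumerate}[(i)]
\item For $x,x'\in G$, only finitely many cuts have a side $A$ with $x\in\wh A$ and $x'\notin\wh A$.
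\item The set of edges joining distinct parts is $G_C$-finite, and every part has infinite stabiliser in $G_C$.
\item If $C$ is finite, then some infinite subgroup of $G_C$ preserves each of two distinct parts.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise Lemma \ref{l:hat}(iv) gives a monotone sequence of such sides with distinct cuts. Either they or their opposites define a limit halfspace.

(ii) The first claim follows from (i), applied to $1$ and each generator. Every part $Q$ contains some $x$ with $xC\neq C$. Let $B$ be a side of $xC$ such that $B^*$ meets $C$. By (S2), every side $A$ of $C$ with $x\in\wh A$ contains $B$. So $\wh B\subseteq Q$, and all parts are infinite. Hence $\delta Q$ is infinite. By the first claim it is finite modulo the stabiliser of $Q$ in $G_C$, so this stabiliser is infinite.

(iii) Suppose not. Take parts $Q_1\neq Q_2$, and finitely generated infinite subgroups $H_i$ that preserve $Q_i$ and fix $C$ pointwise. Then $Q_i$ is the only part preserved by $H_i$.

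Let $t$ centralise $H=\langle H_1,H_2\rangle$. If $tC\neq C$, then $H$ preserves $tC$, and hence the part of $t$. This part would equal both $Q_1$ and $Q_2$. So $t\in G_C$. The part $tQ_i$ is $H_i$-invariant, so $tQ_i=Q_i$. Thus the centraliser of $H$ preserves $Q_1$ and $Q_2$. It is infinite by Lemma \ref{l:cent}, a contradiction.
\end{proof}

\section{Separating continua and cut points}\label{s:point}

The use of a maximal splitting in the next proof follows Swarup \cite{Swa96}.

\begin{proposition}\label{p:nolimit}
A simple cut of type (a) that is not $G$-invariant admits no limit halfspace.
\end{proposition}

\begin{proof}
Suppose that it admits one. Distinct cuts are disjoint, so Proposition \ref{p:tree} gives a tree $T$. We show that $G$ fixes a point of $T$, which is a contradiction.

\smallskip
\textbf{Claim.} \emph{Let $g$ have infinite order and put $J=\langle g\rangle$. Suppose that $S\subseteq G$ is $J$-invariant, that $\delta S$ is $J$-finite, and that neither $S$ nor $G\sm S$ is $J$-finite. Then $g$ fixes a point of $T$.}

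If not, take $A$ as in Proposition \ref{p:tree}. As $C_A\cap gC_A=\emptyset$, the continuum $C_A$ misses $\{g^+,g^-\}\supseteq\Lambda(\delta S)$. By Lemma \ref{l:S}, after possibly replacing $S$ by its complement, $C_A$ misses $\Lambda S$. So only finitely many edges of $\delta\wh A$ have an endpoint in $S$, and the same holds for $\delta(g\wh A)$.

The set $D=\wh A\sm g\wh A$ meets each $J$-orbit once, so only finitely many edges of $\delta S$ have an endpoint in $D$. Thus $\delta(S\cap D)$ is finite. The complement of $S\cap D$ is infinite, so $S\cap D$ is finite. Hence $S$ is $J$-finite, and this contradiction proves the claim.

\smallskip
Take a JSJ decomposition of $G$ as in Theorem \ref{t:jsj}. An edge of its Bass--Serre tree divides $G$ into two sets, to which the claim applies for each element of infinite order in the edge group. So every edge group fixes a point of $T$. We show that every vertex group $G_v$ does too.

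If $G_v$ is rigid or virtually abelian, this follows from Theorem \ref{t:rips}, applied with the incident edge groups. The only exception would be a virtually abelian $G_v=G$. But then $Z$ is a sphere \cite[Proposition 7.2]{Dan25}, and by Alexander duality no acyclic continuum separates it.

Let $G_v$ be quadratically hanging. It suffices to show that each $g\in G_v$ of infinite order has a fixed point, and for this we may replace $g$ by a power. Peripheral elements have powers in edge groups. Otherwise the axis of $g$ lies in the interior of the universal cover $\Omega\subseteq\mathbb H^2$ of the orbifold, and we may assume that $g$ preserves its two sides.

Choose $p\in\Omega$ whose orbit misses the axis. Assign to $x\in G_v$ the point $xp$. Assign to $x\notin G_v$ the boundary line of $\Omega$ that corresponds to the first edge of the path from $v$ to $xv$. Let $S$ consist of the elements whose assigned set lies on a chosen side of the axis. The edges of $Y$ whose endpoints are assigned different sets form finitely many $G_v$-orbits. For such edges choose, equivariantly, compact segments joining the two sets. Only finitely many of these segments modulo $\langle g\rangle$ meet the axis, so $\delta S$ is $\langle g\rangle$-finite. Each side contains orbit points arbitrarily far from the axis. So the claim applies.

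Finally, an infinite subgroup fixes at most one point of $T$, because arc stabilisers are finite. Edge groups are infinite, so adjacent vertex groups fix the same point. Therefore all vertex stabilisers of the Bass--Serre tree fix one and the same point, and this point is $G$-invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:point}]
A cut point is a simple cut of type (a). It is not $G$-invariant by Lemma \ref{l:noninv}. By Proposition \ref{p:nolimit} and Lemma \ref{l:disc}(iii), it is the only limit point of some infinite subgroup. This contradicts Proposition \ref{p:limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cont}]
Say that a translate of $C$ lies between two others if one of its sides contains exactly one of them. The translates are disjoint continua, so this relation makes them a pretree, exactly as for cut points \cite{Bow99}. Its intervals are finite by Proposition \ref{p:nolimit} and Lemma \ref{l:disc}(i).

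Such a pretree determines a bipartite simplicial tree. Its vertices are the translates and the maximal sets of pairwise adjacent translates, and its edges record membership. Every edge stabiliser lies in a conjugate of $\Stab(C)$.

By Lemma \ref{l:hat}(i) every side contains a translate of $C$, so every translate lies between two others. Hence the orbit of the vertex $C$ is unbounded, and the action gives a non-trivial splitting.
\end{proof}

\section{Cut pairs}\label{s:pair}

In the next two lemmas $C$ is a simple cut of type (b). It is not $G$-invariant, by Lemma \ref{l:noninv}. Our aim is to verify the hypothesis of Proposition \ref{p:tree}. By \eqref{star} and Lemma \ref{l:class}(i),
\begin{equation}\label{e:noside}
\text{no element of infinite order preserves a side of any cut pair.}
\end{equation}

\begin{lemma}\label{l:exists}
There is a limit halfspace.
\end{lemma}

\begin{proof}
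Suppose not. By Lemma \ref{l:disc}(iii) and Proposition \ref{p:limit}, we have $C=\{g^+,g^-\}$ for some $g$ of infinite order.

Every part $Q$ is preserved by a positive power of $g$. To see this, take a finitely generated infinite subgroup $H$ that preserves $Q$ and fixes $C$ pointwise. By (B4) it commutes with some $g^k$, $k>0$, so it also preserves $g^kQ$. If $g^kQ\neq Q$, then $H$ contains an element of infinite order with endpoints $g^\pm$. By (B4) it then contains a positive power of $g$.

Let $A$ be a side of $C$. Take edge rays in $\wh A$ and in $\wh{A^*}$ that converge to points of $A$ and $A^*$ respectively. A path joining them crosses some track $\tau=\delta S$ of $\delta\wh A$ an odd number of times, so $S$ contains exactly one of the rays. By Lemma \ref{l:S}, the set $\Lambda\tau\subseteq C$ separates $Z$. So $\Lambda\tau=C$, and $\Lambda S\sm C$ is a side of $C$.

The track $\tau$ is connected, and it is $G_C$-finite by Lemma \ref{l:disc}(ii). Hence $\tau\subseteq NF$ for a finite set of edges $F$ and a finitely generated subgroup $N$ that fixes $C$ pointwise. A positive power $t$ of $g$ centralises $N$ and preserves the parts of all endpoints of edges in $F$. It then preserves the parts of all endpoints of edges in $NF$. So each $t^n\tau$ is a track of $\delta\wh A$.

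Outside a finite set, $\delta\wh A$ falls into two mutually non-adjacent subsets, one near each point of $C$. Therefore only finitely many of its tracks accumulate at both points. So a positive power of $t$ preserves $\tau$, and its square preserves $S$. This contradicts \eqref{e:noside}.
\end{proof}

\begin{lemma}\label{l:spiral}
If some element spirals on a side, then there is a limit halfspace defined by sides with pairwise disjoint cuts.
\end{lemma}

\begin{proof}
Let $g$ spiral on $A$, and put $\xi=g^-$. By \eqref{e:spiral}, $C_A=\{\xi,b\}$ with $gb\neq b$. By (S3), the points $g^nb$ are pairwise distinct. So $h=\bigcap_ng^n\wh A$ is a $g$-invariant limit halfspace.

\smallskip
\textbf{Claim.} \emph{The subgroup $\langle g\rangle$ has finite index in $\Stab(h)$.}

Let $eh=h$. By Lemma \ref{l:half}(iii), for each large $l$ there is $l'$ with
\begin{equation}\label{e:inter}
g^{l'}A\subseteq eg^lA\subseteq A.
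\end{equation}
By (S3), $\xi\in\{e\xi,eg^lb\}$ for all large $l$, so $e\xi=\xi$.

Let $N\leq\Stab(h)$ be finitely generated and contain $g$. By (B4), some positive power $t$ of $g$ is central in $N$. For $e\in N$, inclusion \eqref{e:inter} shows that $eA$ lies between two of the sides $t^nA$, $n\in\Z$. By Lemma \ref{l:hat}(iv), it is comparable with all but at most one of them. So $t^{n+2}A\subseteq eA\subseteq t^nA$ for some $n$. In other words,
\[
N=\langle t\rangle\Sigma,\qquad\text{where}\quad\Sigma=\{e\in N:t^2A\subseteq eA\subseteq A\}.
\]
Each element of $\Sigma\cup\Sigma^{-1}$ preserves $h$, and maps the complement of $t^n\wh A$ into the complement of $t^{n+2}\wh A$. By Lemma \ref{l:hat}(ii),
\[
\Lambda(\Sigma\cup\Sigma^{-1})\subseteq\bigcap_nt^{n+2}C_A=\{\xi\}.
\]
Elements of $N$ commute with $t$, so they have bounded displacement along an axis of $t$. Lemma \ref{l:line}, applied to this axis oriented towards $\xi$, shows that $\Sigma$ is finite.

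Thus $N$ is two-ended with infinite centre, so it maps onto $\Z$ with a finite kernel $K$. If $e\mapsto1$ and $g\mapsto p$, then $|g|=|p|\,|e|$ and $[N:\langle g\rangle]=|p|\,|K|$. By (B3) and (B4), this index is bounded independently of $N$. The claim follows.

\smallskip
Suppose that $\delta h$ is $\langle g\rangle$-finite. By Lemmas \ref{l:S} and \ref{l:half}(i), $\Lambda h\sm\{g^+,g^-\}$ is then a $g$-invariant side of the pair $\{g^+,g^-\}$. This contradicts \eqref{e:noside}. So, by the claim, $\delta h$ is not $\Stab(h)$-finite. Hence, for some generator $s$, infinitely many translates of $h$ contain $1$ and miss $s$. They are comparable, so there is a strictly monotone sequence $h_1,h_2,\dots$ among them.

Write the smaller of $h_i,h_{i+1}$ as $x_ih$. By Lemma \ref{l:half}(iii) we may choose $n$, depending on $i$, such that for $B_i=x_ig^nA$ and $B_i'=x_ig^{n+1}A$ the sets $\wh{B_i}$ and $\wh{B_i'}$ lie between $h_i$ and $h_{i+1}$. Then
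\[
C_{B_i}\cap C_{B_i'}=\{x_i\xi\}.
\]
Suitably ordered, all these sides form a monotone sequence, and the corresponding subsets of $G$ contain $1$ and miss $s$.

Suppose that some point lies in the cuts of infinitely many terms. By (S3) it lies in the cuts of all late terms, so it equals $x_i\xi$ for all large $i$. For such $i$, the elements $x_igx_i^{-1}$ and $x_{i+1}gx_{i+1}^{-1}$ share an endpoint, so they have a common non-trivial power $f$. This element preserves $x_ih$ and $x_{i+1}h$, between which lie $\wh{B_j}$ and $\wh{B_j'}$ for some $j$. By Lemma \ref{l:hat}(ii), both $f^+$ and $f^-$ equal $x_j\xi$, which is impossible.

So there is a subsequence with pairwise disjoint cuts. Either it or the sequence of opposite sides defines the required limit halfspace.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pair}]
Suppose that $Z$ has a cut pair. By Proposition \ref{p:star} we may assume \eqref{star}. By Theorem \ref{t:point} and Lemma \ref{l:simple}, there is a simple cut of type (b). The hypothesis of Proposition \ref{p:tree} holds: use Lemma \ref{l:spiral} if some element spirals on a side, and Lemma \ref{l:exists} otherwise.

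By Theorem \ref{t:rips}, $G$ splits over a virtually cyclic subgroup or is virtually abelian. In the first case the subgroup is two-ended, since $G$ is one-ended. In the second, $G$ is virtually $\Z^n$ and $Z\cong S^{n-1}$ by \cite[Proposition 7.2]{Dan25}, so $n=2$.

The converse is \cite[Proposition 7.1]{Dan25} in the case of amalgams; here is an argument for all cases. Surface groups split over $\Z$, so after passing to finite index we may assume that $G$ splits over a two-ended subgroup. Let $g$ be an element of infinite order in this subgroup. The corresponding edge of the Bass--Serre tree gives a set $S\subseteq G$ with $\Lambda(\delta S)=\{g^+,g^-\}$. Let $f$ translate a line through this edge. One of $f^\pm$ lies in $\Lambda S$ and the other in $\Lambda(G\sm S)$, and by (B4) neither is an endpoint of $g$. By Lemma \ref{l:S}, the pair $\{g^+,g^-\}$ separates $Z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:qi}]
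By Theorems \ref{t:pair} and \ref{t:pap}, $Z$ has a cut pair exactly when some quasi-line in the Cayley graph of $G$ has at least two deep complementary components. This property is invariant under quasi-isometries \cite{Pap05}.

Suppose now that no set $F$ of at most two points separates $Z$. The exact sequence of cohomology with supports shows that $\bigoplus_{p\in F}H^1_{\{p\}}(Z;\F)$ injects into $H^1(Z;\F)$. The summand at $p$ is non-zero exactly when $p$ is a local cut point. So distinct local cut points give distinct elements of $H^1(Z;\F)$. This group is countable, since $Z$ is compact and metrisable.
\end{proof}

\section{Problems and open questions}\label{s:open}

\begin{enumerate}[label=Q\arabic*.]
\item Does a single local cut point of $Z$ force a cut pair? This is the remaining specific question in \cite[Question 9.Q4]{Dan25}. For CAT(0) groups with isolated flats, see \cite{Hau17}.

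\item If a finite set separates $Z$, does some pair separate it? This holds for CAT(0) groups \cite{PS18}. Our proof of Proposition \ref{p:tree} uses that distinct cuts cannot share both endpoints of an axis, which is not automatic for larger cuts.
\end{enumerate}

\end{document}
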